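\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}_2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Higher orientability and the Euler characteristic]{Higher orientability and the parity of the Euler characteristic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hoekzema proved that if the Stiefel--Whitney classes $w_i$ of a closed manifold or Poincar\'e complex are zero for $0<i<2^k$, then its Wu classes are concentrated in degrees divisible by $2^k$. Its Euler characteristic can therefore be odd only if $2^{k+1}$ divides its dimension. We give a short proof of both statements. The recursion on Adem relations in the original argument is replaced by reading off one coefficient of the Bullett--Macdonald identity, a step which needs no induction and no binomial coefficients.
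\end{abstract}

\maketitle

\section{Introduction}

The parity of the Euler characteristic $\chi$ of a closed manifold is constrained by its dimension and by its tangent bundle. If $\chi$ is odd, then the dimension is divisible by $2$. It is divisible by $4$ if the manifold is also orientable, and by $8$ if it is spin. Hoekzema \cite{Hoe} showed that this sequence continues indefinitely, using the following notion.

\begin{df}[\cite{Hoe}]
Let $k\geq 0$. A manifold or Poincar\'e complex is \emph{$k$-orientable} if its Stiefel--Whitney classes satisfy $w_i=0$ whenever $0<i<2^k$.
\end{df}

The purpose of this note is to give a simpler proof of the main theorem of \cite{Hoe}.

\begin{thm}[Corollary \ref{euler}]\label{main}
Let $M$ be a $k$-orientable manifold or Poincar\'e complex of dimension $n$, where $k\geq0$. If $2^{k+1}\nmid n$, then $\chi(M)$ is even.
\end{thm}

We also recover the stronger result on Wu classes from which it is deduced there.

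\begin{thm}[Theorem \ref{wu}]\label{mainwu}
If $M$ is a $k$-orientable manifold or Poincar\'e complex and $2^k\nmid l$, then $v_l(M)=0$.
\end{thm}

The strategy, which is Hoekzema's, is to write $Sq^l$ as a sum of composites whose leftmost factor is a square of small positive degree. Such squares vanish when they land in the top cohomology of a $k$-orientable manifold. The model is the classical relation $Sq^{2m+1}=Sq^1Sq^{2m}$. In general, let $r$ be the largest power of $2$ dividing $l$. In \cite[Proposition 5.1]{Hoe} the leftmost factors are made to have degree at most $r$. For this, Lucas's theorem is used to show that a family of Adem relations can be solved for the term consisting of a single square, and the unwanted terms are then rewritten by strong induction.

Our observation is that leftmost factors of any degree less than $2r$ serve equally well, and that with this extra room nothing has to be rewritten. One relation among the composites $Sq^iSq^{l-i}$ suffices. It is the coefficient of $t^{2r}$ in
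\[
\sum_{i=0}^{l} t^i\bigl((1+t)^i+(1+t^2)^{l-i}\bigr)\,Sq^iSq^{l-i}=0 .
\]
The term $i=0$ contributes $Sq^l$, and the terms with $i\geq 2r$ contribute nothing. The displayed equation is the degree $l$ part of the identity of Bullett and Macdonald \cite{BM}, which is the generating function form of the Adem relations. Thus we assume no more about the Steenrod algebra than \cite{Hoe} does. We include the short standard verification of the identity; the residue calculation that converts it into the Adem relations (see \cite{BM} or \cite[Section 2]{Smith}) is not needed.

The only earlier proof for general $k$ that we know of is the one in \cite{Hoe}. Hoekzema, Stehouwer and Vesel\'a apply the result to cut-and-paste groups in \cite{HSV25}. In \cite{HSV26} they settle the corresponding parity question for $\mathrm{Pin}^{\pm}$ manifolds, using among other things decompositions of $Sq^{4m+2}$ and $Sq^{4m+3}$ obtained from individual Adem relations; see also \cite{Kuroda}. The powers of the real, complex, quaternionic and octonionic projective planes show that Theorem \ref{main} is sharp for $k\leq3$. We do not address sharpness for $k\geq4$, which is discussed in \cite{Hoe20}.

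Sections \ref{prelim}--\ref{orient} contain only standard material. The new step is Proposition \ref{relation}.

\subsubsection*{Conventions}
Manifolds are closed. Homology, cohomology and polynomials have coefficients in $\F$.

\section{Preliminaries}\label{prelim}

\subsection{The Steenrod algebra}
Let $\mathcal A$ be the mod $2$ Steenrod algebra. For $a\in\F[t]$ put
\[
P(a)=\sum_{i\geq0}a^i\,Sq^i .
\]
This acts $\F[t]$-linearly on $H^*(X)[t]$ for every space $X$. It is a ring homomorphism by the Cartan formula, and it sends a class $x$ of degree one to $x+ax^2$. We use the classical fact that an element of $\mathcal A$ is zero if it acts as zero on $H^*((\mathbb{RP}^\infty)^N)=\F[x_1,\dots,x_N]$ for every $N$ \cite[Chapter I, \S3]{SE}. The next lemma and its proof are due to Bullett and Macdonald, up to a change of variable.

\begin{lem}[\cite{BM}]\label{BMlemma}
In each degree of $\mathcal A$ we have
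\[
P(t+t^2)\,P(1)=P(t)\,P(1+t^2).
\]
\end{lem}

\begin{proof}
Both sides act on $\F[x_1,\dots,x_N][t]$ as $\F[t]$-algebra homomorphisms, so it suffices to compare them on a class $x$ of degree one. We have $P(a)P(b)x=x+(a+b)x^2+a^2b\,x^4$, so both sides give $x+(1+t+t^2)x^2+(t^2+t^4)x^4$.
\end{proof}

\subsection{Wu classes and Stiefel--Whitney classes}
From now on $M$ is a manifold or Poincar\'e complex of dimension $n$, with mod $2$ fundamental class $[M]$. Its cohomology is finite-dimensional, and the pairing
\[
H^i(M)\times H^{n-i}(M)\to\F,\qquad (y,x)\mapsto\langle yx,[M]\rangle,
\]
is perfect for every $i$. The \emph{Wu class} $v_i\in H^i(M)$ is the unique class with
\begin{equation}\label{defwu}
\langle v_i\,x,[M]\rangle=\langle Sq^ix,[M]\rangle\qquad\text{for all }x\in H^{n-i}(M).
\end{equation}
In particular $v_0=1$. The Stiefel--Whitney classes are given by
\begin{equation}\label{defsw}
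w_i=\sum_{j=0}^{i}Sq^{j}v_{i-j}.
\end{equation}
For a Poincar\'e complex this is their definition, as in \cite{Hoe}. For a smooth manifold it is Wu's theorem \cite[Theorem 11.14]{MS}.

\section{The top Wu class and the Euler characteristic}

The link between Wu classes and the parity of $\chi$ is classical; compare \cite[Theorem 3.3]{Hoe}.

\begin{lem}\label{parity}
If $n$ is odd, or if $n=2m$ and $v_m=0$, then $\chi(M)$ is even.
\end{lem}

\begin{proof}
Since $\dim H^i(M)=\dim H^{n-i}(M)$, the number $\chi(M)$ is even if $n$ is odd, and has the parity of $\dim H^m(M)$ if $n=2m$. In the second case $v_m=0$ gives $\langle x^2,[M]\rangle=\langle Sq^mx,[M]\rangle=0$ for all $x\in H^m(M)$. So $H^m(M)$ carries a non-degenerate alternating form, and its dimension is even.
\end{proof}

\section{$k$-orientability and the low Wu classes}\label{orient}

The hypothesis enters only through the following standard fact; compare \cite[Lemma 4.4]{Hoe}.

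\begin{lem}\label{low}
If $M$ is $k$-orientable, then $v_i=0$ for $0<i<2^k$.
\end{lem}

\begin{proof}
If $i>0$ is minimal with $v_i\neq0$, then \eqref{defsw} reads $w_i=v_i+Sq^i1=v_i\neq0$. Hence $i\geq2^k$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainwu}}

We first extract the relation that we need from Lemma \ref{BMlemma}. Squares of negative degree are understood to be zero.

\begin{prop}\label{relation}
Let $l\geq1$, and let $r$ be the largest power of $2$ dividing $l$. There are $\varepsilon_i\in\F$ such that
\[
Sq^l=\sum_{0<i<2r}\varepsilon_i\,Sq^iSq^{l-i}.
\]
\end{prop}

\begin{proof}
The degree $l$ part of Lemma \ref{BMlemma} is
\begin{equation}\label{key}
\sum_{i=0}^{l} t^i\bigl((1+t)^i+(1+t^2)^{l-i}\bigr)\,Sq^iSq^{l-i}=0 .
\end{equation}
Take the coefficient of $t^{2r}$. The bracket vanishes at $t=0$, so the $i$-th term is divisible by $t^{i+1}$, and only terms with $i<2r$ contribute. The term $i=0$ contributes $Sq^l$, because $l/r$ is odd and therefore
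\[
1+(1+t^2)^l=1+(1+t^{2r})^{l/r}=t^{2r}+\text{higher powers of }t. \qedhere
\]
\end{proof}

\begin{thm}\label{wu}
If $M$ is a $k$-orientable manifold or Poincar\'e complex and $2^k\nmid l$, then $v_l=0$.
\end{thm}

\begin{proof}
The largest power $r$ of $2$ dividing $l$ satisfies $2r\leq2^k$. For every $x\in H^{n-l}(M)$, equation \eqref{defwu}, Proposition \ref{relation} and Lemma \ref{low} give
\[
\langle v_l\,x,[M]\rangle=\langle Sq^lx,[M]\rangle
=\sum_{0<i<2r}\varepsilon_i\,\langle v_i\,Sq^{l-i}x,[M]\rangle=0 .
\]
By Poincar\'e duality, $v_l=0$.
\end{proof}

\begin{cor}\label{euler}
Let $M$ be a $k$-orientable manifold or Poincar\'e complex of dimension $n$, where $k\geq0$. If $2^{k+1}\nmid n$, then $\chi(M)$ is even.
\end{cor}

\begin{proof}
Either $n$ is odd, or $n=2m$ with $2^k\nmid m$, in which case $v_m=0$ by Theorem \ref{wu}. In both cases Lemma \ref{parity} applies.
\end{proof}

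\begin{rem}
The values of the $\varepsilon_i$ played no part in the proof, but they are easy to find. Put $j=2r-i$. Since $(1+t)^{2r}\equiv1$ modulo $t^{2r}$, the bracket in \eqref{key} is congruent to $(1+t)^{-j}+(1+t)^{2j}$. The coefficient of $t^j$ in this is $\binom{2j-1}{j}+\binom{2j}{j}=3\binom{2j-1}{j}$, reduced modulo $2$. It is non-zero exactly when $j$ and $j-1$ can be added in base $2$ without a carry, that is, when $j$ is a power of $2$. Hence
\[
Sq^l=\sum_{j=1,2,4,\dots,r}Sq^{2r-j}\,Sq^{l-2r+j}.
\]
For example, $Sq^6=Sq^2Sq^4+Sq^3Sq^3$ and $Sq^{12}=Sq^4Sq^8+Sq^6Sq^6+Sq^7Sq^5$.
\end{rem}

\end{document}
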